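# Range inclusions for non-solvable systems without constant characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dencker and Wittsten proved the following for a system $P$ of principal type with constant characteristics. If the range of $Q$ is microlocally contained in that of $P$, then $Q=PE$ to infinite order on the minimal bicharacteristics where condition $(\Psi)$ fails. We replace constant characteristics by a sector condition that allows eigenvalue crossings and Jordan blocks. When the sign change occurs across a $C^1$ hypersurface, we give a necessary and sufficient condition for the range inclusion. We also prove that $(\Psi)$ is necessary for the solvability of every square system whose principal determinant is, up to an elliptic factor, a power of a principal type symbol, whatever its lower order terms.

## 1. Introduction

### Setting

All operators are classical, properly supported pseudodifferential operators on a manifold. $P$ is an $N\times N$ system with principal symbol $p$, and $Q$ is an $N\times N'$ system with principal symbol $q$.

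Let $\gamma$ be a compact set of nonzero covectors. We say that $\operatorname{Ran}Q\subset\operatorname{Ran}P$ *at* $\gamma$ if there is $N_0$ such that for every $g\in H^{\rm loc}_{(N_0)}$ some distribution $u$ satisfies $WF(Pu-Qg)\cap\gamma=\emptyset$. For $Q=I$ this is solvability at $\gamma$. An operator is *flat on* $\gamma$ if every term of its symbol vanishes there to infinite order. We write $\equiv$ for equality modulo operators that are smoothing near $\gamma$. The letter $E$ denotes an operator of order $\operatorname{ord}Q-\operatorname{ord}P$.

Throughout, $\lambda$ is a homogeneous scalar symbol of principal type. The set $\gamma$ is a minimal characteristic point of $\lambda$, or a minimal bicharacteristic interval with injective regular projection in the cosphere bundle [DW, Definition 3.3]. Every semibicharacteristic along which $(\Psi)$ fails contains such a $\gamma$.

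We need only the following description [DW, §§3 and 6]. After a homogeneous canonical transformation and multiplication of $\lambda$ by a nonvanishing factor,
$$\lambda=\tau+if(t,w),\qquad \gamma=\{\tau=0,\ (t,w)\in\gamma'\},\qquad \gamma'=I_0\times\{w_0\}.$$
Here $w=(x,\xi)\in\mathbb R^{2d}$, $|\xi_0|=1$, and $I_0$ is a compact interval or a point. The function $f$ is real and vanishes on $\gamma'$, to infinite order if $|I_0|>0$.

Say that $f$ *strongly changes sign* on $[t_1,t_2]\times\{w\}$ if $f(\cdot,w)$ vanishes on $[t_1,t_2]$, takes negative values arbitrarily close to the left of $t_1$, and takes positive values arbitrarily close to the right of $t_2$. Minimality means:

**(M)** There is a sequence of segments $I_j\times\{w_j\}$, eventually contained in each neighbourhood of $\gamma'$, on which $f$ strongly changes sign. Every such sequence satisfies $|I_j|\to|I_0|$.

### Known results

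Hörmander [H1, §6.2] studied range inclusions for first order differential operators. Wittsten [W, Theorem 2.19] treated scalar pseudodifferential operators of principal type. The strongest result I know of is the following.

**Theorem** (Dencker–Wittsten [DW, Theorem 4.6]). *Let $P$ be of principal type with constant characteristics near $\gamma$, and let $\lambda$ be the eigenvalue of $p$ vanishing on $\gamma$. If $\operatorname{Ran}Q\subset\operatorname{Ran}P$ on a neighbourhood of $\gamma$, then $Q-PE$ is flat on $\gamma$ for some $E$.*

The case $Q=I$ is the necessity of $(\Psi)$. It is due to Moyer and Hörmander [H2, §26.4] for scalar operators, and to Dencker [D] for these systems.

Beyond principal type, Cardoso and Treves [CT] proved non-solvability for all lower order terms when $p=e\lambda^2$ is scalar, $e\ne0$, and the sign change has finite order. For higher multiplicity see Goldman [G] and Cicognani–Zanghirati [CZ]. The latter treat analytic operators whose principal part is modelled on a power of a Mizohata operator.

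### New results

Suppose that $\det p$ vanishes to the same finite order $J\ge1$ in $\tau$ at every point of $\gamma$. Section 2 then reduces $(P,Q)$, by elliptic factors and division, to a *normal form*
$$\big(D_t+i\mathcal A(t,x,D_x),\ R(t,x,D_x)\big).$$
Here $\mathcal A$ is a $J\times J$ system of order one, whose principal symbol $A$ is nilpotent on $\gamma'$. The remainder $R$ has order zero and symbol $\sum_{j\ge0} r_j$, with $r_j$ homogeneous of degree $-j$.

We call $P$ *sectorial* if it has a normal form such that, near $\gamma'$ and for some $c,C>0$,
$$\|A\|\le C|f|,\qquad f\operatorname{Re}A\ge cf^2,\qquad\text{where }\operatorname{Re}A=\tfrac12(A+A^*).\tag{S}$$

**Theorem 1.** *Let $P$ be sectorial. If $\operatorname{Ran}Q\subset\operatorname{Ran}P$ at $\gamma$, then $Q-PE$ is flat on $\gamma$ for some $E$.*

*A system that is characteristic on $\gamma$ is sectorial whenever there are a smooth homogeneous matrix $\tilde p$ and a constant $c_0<1/\sqrt2$ with*
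$$\|\tilde p\,p-\lambda I\|\le c_0|\lambda|\quad\text{near }\gamma .\tag{1}$$

The Dencker–Wittsten theorem falls under the case $c_0=0$. Indeed, under its hypotheses the spectral projection $\Pi$ of $\lambda$ satisfies $p\Pi=\lambda\Pi$ [D, Proposition 2.10]. So one can take $\tilde p=\Pi+\lambda(p|_{\ker\Pi})^{-1}(I-\Pi)$.

Theorem 1 also covers $A=fB$ for *every* smooth matrix $B$ with spectrum in the open right half plane. To get (S), conjugate by $Z^{1/2}$, where $ZB+B^*Z=I$. The eigenvalues of such a system need not be differentiable, and its Jordan structure may vary.

Flatness is not sufficient for range inclusion, even for scalar operators. The next theorem gives the exact condition.

**Theorem 2.** *Let $(P,Q)$ have a normal form satisfying (S). Assume that $f$ strongly changes sign on $\gamma'$, and that $(t-\theta(w))f\ge0$ near $\gamma'$ for some $\theta\in C^1$. Put*
$$\Phi(t,w)=\int_{\theta(w)}^tf(s,w)\,ds\ \ge 0 .$$
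*The following are equivalent.*

*(i) $\operatorname{Ran}Q\subset\operatorname{Ran}P$ at $\gamma$.*

*(ii) On some neighbourhood of $\gamma'$ we have $|\partial^\alpha r_j|\le C_{\alpha jk}\Phi^k$ for all $\alpha,j,k$.*

*If moreover $\Phi\le C|f|^\varepsilon$ for some $\varepsilon>0$, for instance if $\partial_tf\ge0$, they are also equivalent to:*

*(iii) $Q\equiv PE$ for some $E$.*

For example, let $P=D_t+i\operatorname{sgn}(t)e^{-1/|t|}D_x$ near $t=\tau=0$, $\xi=1$. Multiplication by $e^{-1/|t|}$ satisfies the Dencker–Wittsten conclusion with $E=0$. By (ii), its range is not contained in that of $P$.

The last theorem does not assume that $P$ is of principal type.

**Theorem 3.** *Suppose that $\det p=e\lambda^J$ near $\gamma$, with $J\ge1$ and $e$ smooth and nonvanishing. Then $P$ is not solvable at $\gamma$. More generally, if $\operatorname{Ran}Q\subset\operatorname{Ran}P$ at $\gamma$, then $\operatorname{Ran}p+\operatorname{Ran}q\ne\mathbb C^N$ at some point of $\gamma$.*

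Thus $(\Psi)$ is necessary for scalar operators with $p=e\lambda^J$, and for systems in which the vanishing eigenvalue $\lambda$ has constant algebraic multiplicity. There is no condition on lower order terms, Jordan blocks, or the order of the sign change.

Section 8 shows that Theorem 1 fails with $c=0$ in (S), with $c_0=1$ in (1), and under the hypothesis of Theorem 3 alone. I do not know whether all $c_0<1$ are admissible in (1).

### Method

We do not solve an eikonal equation. We show that almost every line $w=\text{const}$ on which $f$ changes sign from $-$ to $+$ contains "wells", in which the dependence on $w$ is negligible. In a well, a finite Hermite expansion gives approximate null solutions of $P^*$.

The duality argument follows [H2, Lemma 26.4.5] and [W]. Lemma 6 is a weak form of a lemma of Colombini, Jannelli and Spagnolo [CJS]. Lemma 7 uses F. Riesz's rising sun argument. We use the standard semiclassical calculus [Z] and the Wick quantization [L].

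## 2. Normal forms

Consider the following operations, all taken modulo $\equiv$:

- (a) conjugation by a scalar elliptic Fourier integral operator;
- (b) $(P,Q)\mapsto(UPV,UQW)$, with $U,V,W$ elliptic near $\gamma$;
- (c) passing between $(P,Q)$ and $\big(P\oplus I,\binom Q0\big)$, when $P$ has order zero;
- (d) $Q\mapsto Q-PE$.

They preserve range inclusion, the existence of $E$ with $Q-PE$ flat, and the existence of $E$ with $Q\equiv PE$. For (a), see [DW, Proposition 4.3 and Lemma A.1]; the other cases are immediate from the calculus. They also preserve solvability of $P$. A normal form is a pair of the shape described in Section 1, near $\gamma$, obtained by these operations.

**Lemma 1.** *If $\det p$ vanishes to order exactly $J$ in $\tau$ at every point of $\gamma$, then $(P,Q)$ has a normal form.*

*Proof.* Normalize both orders to zero. We work on $|\xi|=1$ and extend by homogeneity. Malgrange division in $\tau$ [H2, Theorem 7.5.6] can be performed along all of $\gamma$, using a partition of unity in $(t,w)$.

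Let $\Delta=\det p$, and let $p^{\rm co}$ be the adjugate of $p$. Divide: $p=r+\Delta^2g$, with $r$ polynomial in $\tau$. Then $r=p(I-\Delta p^{\rm co}g)$, and the last factor is invertible near $\gamma$.

If $r=r'+\tau r''$ with $r'$ independent of $\tau$, elementary row and column operations transform $r\oplus I$ into
$$\begin{pmatrix}r'&\tau I\\-r''&I\end{pmatrix}.$$
Iterating, we reach a matrix $\pi(\tau)$ of degree one in $\tau$, whose determinant is a nonvanishing multiple of $\Delta$.

For small $\tau_0\ne0$, the matrix $\pi(\tau_0)$ is invertible near $\gamma'$, and
$$\pi(\tau_0)^{-1}\pi(\tau)=I+(\tau-\tau_0)Z(t,w).$$
On $\gamma'$, the number $1/\tau_0$ is an eigenvalue of $Z$ of algebraic multiplicity $J$. Its Riesz projection extends smoothly to a contractible neighbourhood, over which vector bundles are trivial. Hence $Z$ is smoothly similar to $Z'\oplus Z''$, where $Z'$ is the $J\times J$ block of this eigenvalue. The block $I+(\tau-\tau_0)Z''$ is invertible near $\gamma$, and
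$$I+(\tau-\tau_0)Z'=Z'(\tau+iA),\qquad iA=Z'^{-1}-\tau_0 .$$
So $A$ is nilpotent on $\gamma'$, and there are invertible matrices $U,V$ with
$$U(p\oplus I)V=(\tau+iA)\oplus I.\tag{2}$$

Quantize (2). Use a parametrix of the elliptic block to remove the off-diagonal blocks, and discard the elliptic block by (b), (d) and (c). We may now assume that $P$ has order one and principal symbol $\tau+iA$.

Every smooth matrix can be written as $(\tau+iA)g+r(t,w)$. Indeed, first divide by the scalar $\det(\tau+iA)=(\tau+iA)(\tau+iA)^{\rm co}$, and then divide the polynomial remainder by $\tau+iA$. Doing this for successive homogeneous terms gives $Q\equiv PE+R$. In the same way $D_t\equiv PE'-i\mathcal A$, where $E'$ has principal symbol $I$. Replace $P$ by $PE'$. ∎

This proof does not use minimality, so it also applies at a single point of $\gamma$.

**Lemma 2.** *If $P$ is characteristic on $\gamma$ and (1) holds, then $P$ is sectorial.*

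*Proof.* Suppose first that (2) holds. Let $V_1$ and $U_1$ be the first $J$ columns of $V$ and $U^{-1}$. Then $(p\oplus I)V_1=U_1(\tau+iA)$. With $T=(\tilde p\oplus\lambda I)U_1$, condition (1) gives
$$|T(\tau+iA)u-\lambda V_1u|\le c_0|\lambda||V_1u|,\qquad u\in\mathbb C^J.\tag{3}$$
Over $\gamma'$ this implies $(\tau+iA)^{-1}=O(1/|\tau|)$. Since $A$ is nilpotent there, $A=0$ on $\gamma'$.

Fix $c_1\in(c_0,1/\sqrt2)$. Dividing (3) by $\tau$ over $\gamma'$ and using continuity, we get $|Tu-V_1u|\le c_1|V_1u|$ near $\gamma$. In particular $T$ is injective. At $\tau=0$, (3) reads $|TAu-fV_1u|\le c_0|f||V_1u|$, so $\|A\|\le C|f|$.

When $f\ne0$, both $Tu$ and $TAu/f$ have length comparable to $|u|$. Both make an angle at most $\arcsin c_1<\pi/4$ with $V_1u$. Thus $f\operatorname{Re}\langle TAu,Tu\rangle\ge cf^2|u|^2$. Conjugation by $(T^*T)^{1/2}|_{\tau=0}$ gives (S).

It remains to justify (2). By (1) we have $p^{-1}=O(1/|\lambda|)$, so $\det p$ has finite order in $\tau$ at each point of $\gamma$. The argument above applies near that point, and shows that $A=0$ wherever $f=0$. The order is therefore locally constant on $\gamma$, hence constant, and Lemma 1 applies. ∎

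## 3. An estimate with fixed loss

Let $(P,R)$ be a normal form. Write $\operatorname{Op}$ for the semiclassical Weyl quantization. Norms of functions are $L^2$ norms. Near $\gamma$, the operators $ihP^*$ and $R^*$ agree microlocally, modulo $O(h^\infty)$, with
$$L=h\partial_t+\operatorname{Op}(a),\qquad R_h=\operatorname{Op}(s).$$
The symbols $a(t,w;h)=A^*+O(h)$ and $s(t,w;h)$ have expansions in powers of $h$. We cut them off outside a neighbourhood of $\gamma'$, so that they have compact support.

**Lemma 3.** *If $\operatorname{Ran}R\subset\operatorname{Ran}P$ at $\gamma$, there are $\nu\in\mathbb N$ and $\chi(t,w)\in C_0^\infty$, equal to $1$ near $\gamma'$, such that for all $k$, small $h$ and $v\in\mathcal S$,*
$$\|R_hv\|\le C_k\big(h^{-\nu}\|Lv\|+h^{-\nu}\|(1-\operatorname{Op}\chi)v\|+h^k\|v\|\big).\tag{4}$$

It is essential that $\nu$ and $\chi$ do not depend on $k$.

*Proof.* Choose operators $\Theta_j\equiv I$ of order zero, with compactly supported kernels, whose wave front sets shrink to the cone generated by $\gamma$. The pairs $(g,u)\in H_{(N_0)}\times H_{(-j)}$ with $\Theta_j(Pu-Rg)\in C^\infty$ form a Fréchet space. By hypothesis, the projections of these spaces cover $H_{(N_0)}$. By Baire's theorem and the open mapping theorem, one of the projections is open.

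Fix this $j$ and put $\Theta=\Theta_j$. For every $k$ and $g$ there is $u$ with
$$\|u\|_{(-j)}+\|\Theta(Pu-Rg)\|_{(k)}\le C_k\|g\|_{(N_0)}.$$
By duality,
$$\|R^*\Theta^*V\|_{(-N_0)}\le C_k\big(\|P^*\Theta^*V\|_{(j)}+\|V\|_{(-k)}\big).$$

Choose $\varepsilon>0$ and a neighbourhood $\Omega$ of $\gamma'$ such that $\Theta$ is microlocally the identity near $\{|\tau|\le2\varepsilon\}\times\overline\Omega$, and the identifications above hold there. Shrink $\Omega$ so that the eigenvalues of $A$ have modulus less than $\varepsilon/2$ on it. Then $L$ is elliptic over $\Omega$ for $|\tau|\ge\varepsilon$.

Take $\psi\in C_0^\infty(-2\varepsilon,2\varepsilon)$ equal to $1$ on $[-\varepsilon,\varepsilon]$. Take $\chi,\chi_1\in C_0^\infty(\Omega)$ with $\chi=1$ near $\gamma'$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Put $X=\operatorname{Op}(\psi(\tau)\chi_1)$ and $V=Xv$. All frequencies of $V$ are comparable to $1/h$, so for a fixed $\nu$ and all $k$,
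$$\|R_hXv\|\le C_k(h^{-\nu}\|LXv\|+h^k\|v\|).$$
Near each point of $\operatorname{supp}(1-\psi\chi_1)$, either $L$ is elliptic or $\chi=0$. The elliptic estimate therefore gives
$$\|(1-X)v\|+\|[L,X]v\|\le C\big(\|Lv\|+\|(1-\operatorname{Op}\chi)v\|\big)+O(h^\infty)\|v\|.$$
This proves (4). ∎

Fix a compact neighbourhood $\Omega_0$ of $\gamma'$ near which $\chi=1$. By metaplectic invariance, (4) persists under every linear symplectic change of $w$.

## 4. Wells force the remainder to be small

Fix $w\in\mathbb R^{2d}$, and let $z$ be the phase space variable centred at $w$. Let
$$0<h\le\delta\le1,\qquad \Lambda=\delta/h,\qquad n=\lceil\Lambda\rceil .$$
The operator $\mathcal N=(2h)^{-1}\operatorname{Op}(|z|^2)-d/2$ has spectrum $\{0,1,2,\dots\}$. Let $\varphi_w$ be its normalized ground state. Let $\mathcal H_n$ be the spectral subspace $\{\mathcal N\le n\}$ of vector valued functions, with orthogonal projection $\Pi_n$.

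The operator $\operatorname{Op}(z_i)$ maps level $j$ to levels $j\pm1$, with norm at most $C\sqrt{h(j+1)}$. The operator $\operatorname{Op}(z^\alpha)$ is a symmetrized product of these. So for a matrix polynomial $b=\sum b_\alpha z^\alpha$,
$$\|e^{\mathcal N}\operatorname{Op}(b)e^{-\mathcal N}\Pi_n\|\le|b|_\delta:=\sum_\alpha C_\alpha\|b_\alpha\|\delta^{|\alpha|/2},\tag{5}$$
where $C_\alpha$ depends only on $\alpha$.

If $b$ has bounded derivatives of all orders and is $O(|z|^m)$, then for each fixed $l$,
$$\|\operatorname{Op}(b)y\|\le C\delta^{m/2}\|y\|,\qquad y\in\mathcal H_{n+l}.\tag{6}$$
For $m=0$ this is $L^2$ boundedness. For $m>0$, write $b=\sum b_iz_i$ with $b_i=O(|z|^{m-1})$. The difference $\operatorname{Op}(b_iz_i)-\operatorname{Op}(b_i)\operatorname{Op}(z_i)$ is a constant times $h\operatorname{Op}(\{b_i,z_i\})$, so induction applies.

Given a matrix function $B(t)$ and a time $t_0$, let $g(s)$ be the least eigenvalue of $\operatorname{sgn}(s-t_0)\operatorname{Re}B(s)$, and put
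$$G(t)=\int_{\min(t,t_0)}^{\max(t,t_0)}g(s)\,ds .$$

**Lemma 4.** *Let $t_0\in I=[t_-,t_+]$. Let $b=B(t)+b'(t,z)$ be smooth in $t$ and polynomial in $z$, with $|I|$, $\|B\|$ and $|b|_\delta$ bounded by a fixed constant. Assume that*
$$G\ge-\delta/10\ \text{ on }I,\qquad G(t_\pm)\ge9\delta/10,\qquad\int_I|b'|_\delta\,dt\le\delta/10 .$$
*If $\Lambda$ is large, then for every unit vector $\mathbf e$ there is $y\in C_0^\infty(I;\mathcal H_n)$ such that $y(t_0)=\varphi_w\mathbf e$ and, for all $t$,*
$$\|y(t)\|\le e^{\Lambda/5},\qquad\|(h\partial_t+\operatorname{Op}b)y(t)\|\le Ce^{-4\Lambda/5}.$$

*Proof.* Solve the ordinary differential equation $hy'+\Pi_n\operatorname{Op}(b)y=0$ in $\mathcal H_n$, with $y(t_0)=\varphi_w\mathbf e$. The matrix $B$ commutes with $\mathcal N$. So (5) and Gronwall's inequality, on each side of $t_0$, give
$$\|e^{\mathcal N}y(t)\|\le\exp\big((\delta/10-G(t))/h\big)\le e^{\Lambda/5}.$$
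The residual $(1-\Pi_n)\operatorname{Op}(b)y$ has norm at most $e^{-n}|b|_\delta\|e^{\mathcal N}y\|\le Ce^{-4\Lambda/5}$.

Within distance $h$ of $t_\pm$ we have $\|y\|\le Ce^{-4\Lambda/5}$. Cut $y$ off there, using a cutoff with derivative $O(1/h)$. This does not change $y(t_0)$, because $|t_\pm-t_0|\ge\delta/C>h$. ∎

**Definition.** The point $(t_0,w)$ is a *well of depth $\delta$* for $A$ if there is an interval $I=[t_-,t_+]\ni t_0$, with $I\times\{w\}\subset\Omega_0$, such that for $B=A(\cdot,w)$,
$$G\ge-\delta/20\ \text{ on }I,\qquad G(t_\pm)\ge\delta,\tag{7}$$
$$\int_I\big(\delta^{-1/2}\|\nabla_wA(t,w)\|+\|\nabla_w^2A(t,w)\|\big)\,dt\le\eta.\tag{8}$$
Here $\eta=\eta(d)>0$ is fixed so small that (8) implies $\int_I|b'|_\delta\,dt\le\delta/20$ when $b'$ consists of the Taylor terms of $A^*$ at $w$ of degrees one and two.

The next result does not use (S).

**Proposition 5.** *Assume (4). At every well of depth $\delta$,*
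$$|\partial^\alpha r_j(t_0,w)|\le C_{\alpha jk}\,\delta^k\qquad\text{for all }\alpha,j,k.$$
*The constants do not depend on the well. The same holds for wells defined in any fixed linear symplectic coordinates.*

*Proof.* Fix a large integer $M$. We may assume that $\delta$ is small, depending on $M$. Put $h_0=\delta/(2M\log(1/\delta))$ and let $h\in[h_0,2h_0]$. Then
$$\delta^2\le h\le\delta,\qquad \delta^{2M}\le e^{-\Lambda}\le\delta^M .$$

Let $(t',w')$ lie within distance $h_0$ of $(t_0,w)$. Let $b$ be the Taylor polynomial of $a(t,\cdot\,;h)$ at $w'$ of degree less than $4M$. Put $B=A(t,w)^*$ and $b'=b-B$. By (8),
$$\int_I|b'|_\delta\,dt\le\delta/20+C_M(h+\delta^{3/2})\le\delta/10.$$
Replacing $t_0$ by $t'$ changes $G$ by $O(h)=o(\delta)$. So Lemma 4 gives $y$ with $y(t')=\varphi_{w'}\mathbf e$. By (6),
$$\|Ly\|+\|(1-\operatorname{Op}\chi)y\|\le C(e^{-4\Lambda/5}+\delta^{2M}e^{\Lambda/5})\le Ce^{-4\Lambda/5}.$$

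Now (4) with $k=2M$ gives $\|R_hy\|\le Ch^{-\nu}e^{-4\Lambda/5}$. Also $\|\partial_tR_hy\|\le Ch^{-1}(\|y\|+\|Ly\|)\le Ch^{-1}e^{\Lambda/5}$. Hence
$$\|(R_hy)(t')\|^2\le2\|R_hy\|\,\|\partial_tR_hy\|\le C\delta^{3M/5-2\nu-2}.$$
Given $\kappa$, choose $M$ so large that the right side is $O(h_0^{2\kappa})$. This is possible because $\nu$ is fixed.

The matrix $\langle\operatorname{Op}(s(t'))\varphi_{w'},\varphi_{w'}\rangle$ is the value at $(t',w')$ of $\tilde s=e^{h\Delta_w/4}s\sim\sum h^j\tilde s_j$. We have shown that it is $O(h_0^\kappa)$. Taylor's formula gives
$$\sum_{j+|\alpha|<\kappa}h_0^{j+|\alpha|}\,\partial^\alpha\tilde s_j(t_0,w)\,\frac{\varrho^j\zeta^\alpha}{\alpha!}=O(h_0^\kappa),\qquad|\zeta|\le1,\quad 1\le\varrho\le2 .$$
All norms on a finite dimensional space of polynomials are equivalent. Therefore $\partial^\alpha\tilde s_j(t_0,w)=O(h_0^{\kappa-j-|\alpha|})$.

Each $r_j^*$ is a finite linear combination of derivatives of $\tilde s_0,\dots,\tilde s_j$. Since $\kappa$ is arbitrary and $h_0\le\delta$, the proposition follows. ∎

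## 5. Existence of wells and proof of Theorem 1

**Lemma 6.** *Let $A(t,w)$ be a smooth matrix on a compact box. For almost every $w$:*

*(i) $\nabla_wA$ and $\nabla^2_wA$ vanish for almost every $t$ with $A(t,w)=0$;*

*(ii) $\displaystyle\int_{A\ne0}\|\nabla_wA\|\,\|A\|^{-4/5}\,dt<\infty$.*

*Proof.* The gradient of a smooth function vanishes almost everywhere on its zero set. Applying this twice and using Fubini's theorem gives (i).

For (ii), let $g$ be real and smooth on a compact interval, and let $0<r\le1$. Divide the interval into $O(r^{-1/6})$ pieces of length at most $r^{1/6}$. On each piece, the Taylor polynomial $\pi$ of degree five satisfies $|g-\pi|\le Cr$ and $\int|g'-\pi'|\le Cr$. The variation of $\pi$ on $\{|\pi|\le(C+1)r\}$ is $O(r)$, because $\pi$ is constant or takes each value at most five times. Thus
$$\int_{|g|\le r}|g'|\le Cr^{5/6}.$$
Since $5/6>4/5$, summation over dyadic $r$ bounds $\int_{g\ne0}|g'||g|^{-4/5}$ in terms of the $C^6$ norm of $g$.

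Apply this in each variable $w_i$ to the real and imaginary parts of the entries of $A$, and use Fubini's theorem. ∎

For a smooth real function $F$, a *basin* is an interval $I=[t_-,t_+]$, $t_-<t_+$, with $F(t)<F(t_-)=F(t_+)$ in its interior. Its height is $H(I)=F(t_\pm)-\min_IF$, and its variation is $V(I)=\int_I|F'|$.

**Lemma 7.** *For every $\varepsilon>0$, every basin contains a basin with $V\le(2+\varepsilon)H$.*

*Proof.* Suppose that no basin inside a given one has this property. Then each such basin $I$ contains infinitely many zeros of $F'$. Otherwise a small basin around a minimum point would have $V=2H$. So $F'$ vanishes to infinite order somewhere in $I$, and
$$V(I)/|I|\le C_k|I|^k\quad\text{for all }k,\tag{9}$$
with constants independent of $I$.

Let $t_*$ be the midpoint of $I$, and let $F^*(t)$ be the maximum of $F$ between $t_*$ and $t$. The components of $\{F<F^*\}$ are the interiors of basins $I_i$ with $|I_i|\le|I|/2$. The function $F^*$ is constant on each $I_i$ and monotone on each side of $t_*$. Outside the $I_i$ we have $F'=(F^*)'$ almost everywhere. Hence $V(I)\le2H(I)+\sum V(I_i)$, and so
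$$\sum_iV(I_i)\ge\vartheta V(I),\qquad\vartheta=\varepsilon/(2+\varepsilon).$$
Thus some $I_i$ satisfies $V(I_i)/|I_i|\ge\vartheta V(I)/|I|$.

Iteration gives basins of length $O(2^{-j})$ on which the mean of $|F'|$ is at least a positive constant times $\vartheta^j$. This contradicts (9) when $2^{-k}<\vartheta$. ∎

**Lemma 8.** *Assume (S), and let $w$ satisfy the conclusions of Lemma 6. Suppose that $[t_1,t_2]\times\{w\}\subset\Omega_0$ and $f(t_1,w)<0<f(t_2,w)$. Let $F'=f(\cdot,w)$.*

*After a fixed linear symplectic change of coordinates, there are basins $I\subset[t_1,t_2]$ of arbitrarily small height $H$ with the following properties. For every minimum point $t_0$ of $F|_I$, the point $(t_0,w)$ is a well of depth $\delta=cH/2$, with interval $I$. Moreover $\sup_I|f(\cdot,w)|\le C\sqrt\delta$.*

*Proof.* The minimum of $F$ on $[t_1,t_2]$ is smaller than both endpoint values, so there are basins of arbitrarily small height. By Lemma 7 we can choose a sequence of basins with $H\to0$ and $V=(2+o(1))H$. If some $t_*\in(t_1,t_2)$ has $f=0$ and $\partial_tf>0$, we choose the basins to shrink to $t_*$.

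The integral of $|f|$ over the part of $I$ where $(t-t_0)f<0$ equals $V/2-H=o(H)$. On that part $g\ge-C|f|$, and elsewhere $g\ge c|f|$ almost everywhere, by (S). Thus $G\ge-o(H)$ and $G(t_\pm)\ge(c-o(1))H$. This gives (7).

The function $f$ is Lipschitz, vanishes at $t_0$, and has $\int_I|f|=O(H)$. Hence $\sup_I|f|=O(\sqrt H)$. Lemma 6(i) and dominated convergence then give
$$\int_I\|\nabla_w^2A\|\,dt\le\int_{|f|\le C\sqrt H}\|\nabla_w^2A\|\,dt\longrightarrow0 .$$
It remains to estimate the first term in (8).

*Case 1: the point $t_*$ exists.* Near $(t_*,w)$ the matrix $A$ vanishes on the smooth hypersurface $f=0$, so $A=fB$ with $B$ smooth. At $(t_*,w)$ we get $\nabla_wA=B\,\nabla_wf$. The symplectic group acts transitively on nonzero covectors, so a linear symplectic change makes this gradient as small as we wish. Also $|I|\le C\sqrt H$, with $C$ unaffected by the change. This gives (8) for small $H$.

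*Case 2: there is no such point.* Then $f=\partial_tf=0$ at $t_0$, so $H\le C|I|^3$. Each point of $I$ therefore lies in a subinterval of $I$ of length $\sigma$ comparable to $H^{1/3}$. On that subinterval $F$ oscillates by at most $H$, and $F'''$ is bounded. Taylor's formula gives
$$|f|\le C(H/\sigma+\sigma^2)\le CH^{2/3}.$$
By (S) and Lemma 6,
$$\int_I\|\nabla_wA\|\,dt\le C\sup_I\|A\|^{4/5}\le CH^{8/15}=o(\sqrt H).$$
This gives (8). ∎

**Proof of Theorem 1.** The second assertion is Lemma 2. For the first, pass to the normal form. We show that $R$ is flat on $\gamma$.

By (M) there are segments $[t_{1,j},t_{2,j}]\times\{w_j\}$, eventually contained in each neighbourhood of $\gamma'$, with $f$ negative at the left end and positive at the right end. These sign conditions are open in $w_j$. So we may assume that each $w_j$ satisfies the conclusions of Lemma 6.

For fixed $j$, apply Lemma 8 and Proposition 5 with a sufficiently small depth. We obtain a basin such that
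$$|\partial^\alpha r_i(t,w_j)|\le1/j\qquad\text{for }|\alpha|+i\le j$$
at all its minimum points $t$.

Let $I_j$ be a component of this set of minimum points. Then $F$ exceeds its minimum at points arbitrarily close to $I_j$ on either side. By the mean value theorem, $f$ strongly changes sign on $I_j\times\{w_j\}$. By (M), $|I_j|\to|I_0|$. Every point of $\gamma'$ is therefore a limit of points of these segments, and all $\partial^\alpha r_i$ vanish on $\gamma'$. ∎

## 6. Proof of Theorem 2

We use a version of Glaeser's inequality. Suppose that $f(t,\cdot)$ does not change sign on the ball of radius $\rho$ about $w$, and that $\mu$ bounds $\nabla_w^2f$ and $\nabla^2_wA$ there. Taylor's formula gives $\rho|\nabla_wf(t,w)|\le|f(t,w)|+C\mu\rho^2$. Hence $|f|$, and by (S) also $\|A\|$, is at most $C(|f(t,w)|+\mu\rho^2)$ on the ball. Taylor's formula for $A$ now gives
$$\|\nabla_wA(t,w)\|\le C\big(|f(t,w)|/\rho+\mu\rho\big).\tag{10}$$
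Here $C$ depends only on $d$ and the constants in (S).

### (i) implies (ii)

The hypotheses imply $\theta(w_0)\in I_0$, and $f=0$ on the graph of $\theta$. So $|f|\le C|t-\theta(w)|$.

Let $K>0$ be small. After a linear symplectic change, $|\nabla\theta|\le K$ near $w_0$. Next choose a product neighbourhood $I_1\times B_1$ of $\gamma'$ on which $|I_1|\mu\le K^2$. If $I_0$ is a point, this is done by shrinking $I_1$. Otherwise it is possible because $f$, and hence $A$, vanishes to infinite order on $\gamma'$.

For $w$ near $w_0$, the function $\Phi$ has a positive lower bound at the endpoints of $I_1$. So for all small $H$, uniformly in such $w$, the set $I=\{t\in I_1:\Phi(t,w)\le H\}$ is an interval with $\Phi=H$ at both ends. On it, $\int_I|f|\,dt=2H$.

Apply (10) with $\rho=K^{-1}\min(\sqrt H,|t-\theta(w)|)$. This gives
$$\int_I\|\nabla_wA\|\,dt\le CK\int_I\frac{|f|\,dt}{\min(\sqrt H,|t-\theta|)}+C|I_1|\mu\frac{\sqrt H}{K}\le C'K\sqrt H,$$
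with $C'$ independent of $K$. Also $\int_I\|\nabla_w^2A\|\,dt\le K^2$. For small $K$, (8) holds with $\delta=cH/2$.

For $t_0\in I$, condition (S) gives $G\ge-C\Phi(t_0,w)$ and $G(t_\pm)\ge cH-C\Phi(t_0,w)$. So there is $C''$ such that $(t_0,w)$ is a well of depth $cH/2$ for every small $H>C''\Phi(t_0,w)$. Proposition 5 gives (ii) where $\Phi$ is small. Elsewhere (ii) is trivial.

### (ii) implies (i)

Work in a small product neighbourhood of $\gamma'$ in which all the hypotheses hold. Let $\chi_0$ be a cutoff equal to $1$ near $\gamma'$. Let $\chi_*$ be a cutoff equal to $1$ near all segments parallel to the $t$-axis that join $\operatorname{supp}\chi_0$ to the graph of $\theta$. We first prove that, for some $\nu$ and all $k$,
$$\|\operatorname{Op}(\chi_0)R_hv\|\le C_k\big(h^{-\nu}\|\operatorname{Op}(\chi_*)Lv\|+h^k\|v\|\big).\tag{11}$$

*Step 1: localization.* Put $r=h^{1/8}$. Modulo $O(h^\infty)$, split the symbol of $\operatorname{Op}(\chi_0)R_h$ into $O(r^{-2d-1})$ pieces supported in balls of radius $r$. Consider a piece with centre $(t_0,w_1)$, and let $C_1$ be a large constant. If $\Phi(t_0,w_1)\le C_1r$, the piece is $O(h^\infty)$ by (ii).

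Otherwise we may assume $t_0>\theta(w_1)$; the other case follows by reversing time. There is $t_1\in(\theta(w_1),t_0)$ where $f(t_1,w_1)$ is at least a fixed multiple of $C_1r$. Put
$$T_l=\{t_1-lr\le t\le t_0+lr,\ |w-w_1|\le lr\}.$$
If $C_1$ is large, then $f\ge r$ on $T_5\cap\{t\le t_1\}$. The condition on $\theta$ then gives $f\ge0$ on all of $T_5$. By (10) with $\rho=\min(r,\sqrt f)$, we have $\|\nabla_wA\|\le C\sqrt f/r$ on $T_4$.

Choose nonnegative cutoffs $\beta_j=\alpha_j(t)\omega_j(w)$, $j\ge0$, equal to $1$ on $T_2$ and supported in $T_3$, whose derivatives of order $l$ are $O(r^{-l})$. We require that $\alpha_j'\le0$ for $t\ge t_1$, and that $\beta_{j+1}=1$ within distance $c_jr$ of $\operatorname{supp}\beta_j$, where $c_j>0$. Put $u_j=\operatorname{Op}(\beta_j)v$.

*Step 2: an energy estimate.* Let $\mathcal W$ be the isometric wave packet transform in $x$. For a symbol $b$ whose derivatives of order $l$ are $O(\rho^{-l})$, where $\rho=1$ or $\rho=r$, one has $\operatorname{Op}(b)=\mathcal W^*b\mathcal W+O(h\rho^{-2})$. Outside $T_4$, the function $\mathcal Wu_j$ has norm $O(h^\infty)\|v\|$. Put
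$$Y^2=\iint_{T_4}f\,|\mathcal Wu_j|^2\,dt\,dw.$$
In the next three inequalities we omit errors $O(h^\infty)\|v\|^2$.

Conjugating by $e^{Ct}$, we may add any fixed multiple of $h$ to $a$. Then (S) gives
$$\operatorname{Re}\langle Lu_j,u_j\rangle\ge cY^2+h\|u_j\|^2.$$
On the other hand,
$$Lu_j=\operatorname{Op}(\beta_j)Lv+h\operatorname{Op}(\partial_t\beta_j)v+[\operatorname{Op}a,\operatorname{Op}\beta_j]v.$$
When paired with $u_j$, the middle term gives a nonpositive contribution for $t\ge t_1$. For $t\le t_1$ we have $f\ge r$. Hence
$$\operatorname{Re}\langle h\operatorname{Op}(\partial_t\beta_j)v,u_j\rangle\le Chr^{-3/2}Y\|u_{j+1}\|.$$
In the commutator term we may replace $v$ by $u_{j+1}$. The commutator equals $-ih\,\mathcal W^*\{A^*,\beta_j\}\mathcal W+O(h^2r^{-3})$, and $\|\{A^*,\beta_j\}\|\le Cr^{-2}\sqrt f$. Thus
$$|\langle[\operatorname{Op}a,\operatorname{Op}\beta_j]v,u_j\rangle|\le C\big(hr^{-2}Y+h^2r^{-3}\|u_j\|\big)\|u_{j+1}\|.$$
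Combining these estimates and absorbing $Y$ and $\|u_j\|$, we get
$$\|u_j\|\le C_j\big(h^{-1}\|\operatorname{Op}(\chi_*)Lv\|+h^{1/4}\|u_{j+1}\|\big)+O(h^\infty)\|v\|.$$
Iteration bounds $\|u_0\|$ by $C_k(h^{-1}\|\operatorname{Op}(\chi_*)Lv\|+h^k\|v\|)$. The same bound holds for our piece applied to $v$. Summing over the pieces proves (11).

*Step 3: duality.* Apply (11) to $\psi(hD_t)v$, with $\psi$ as in Section 3, and use the ellipticity of $L$ on $\operatorname{supp}\psi'$. This gives
$$\|X_0R_hv\|\le C_k(h^{-\nu}\|X_1Lv\|+h^k\|v\|).$$
Here $X_0$ and $X_1$ have symbols compactly supported in the region where $L$ and $R_h$ represent $ihP^*$ and $R^*$. The symbol of $X_0$ equals $1$ near $\gamma$.

Let $k=k(h)\to\infty$ so slowly that $C_k\le1/h$. By the Hahn–Banach theorem, for each $g\in L^2$ there are $u$ and $u'$ with
$$R_h^*X_0^*g=L^*X_1^*u+u',\qquad\|u\|\le h^{-\nu-1}\|g\|,\quad\|u'\|=O(h^\infty)\|g\|.\tag{12}$$
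The other two terms in (12) are polynomially bounded in $1/h$ in every Sobolev norm. By interpolation, $u'$ is $O(h^\infty)$ in every Sobolev norm.

Take $\Theta\equiv I$ with small wave front set. Take a Littlewood–Paley decomposition $\Theta g=\sum g_j$ modulo $C^\infty$, at frequencies $1/h_j$ forming a geometric sequence with ratio close to $1$. For $h=h_j$ we then have $g_j=X_0^*g_j+O(h_j^\infty)$ in all Sobolev norms.

Apply (12) to $g_j$, obtaining $u^{(j)}$. The series $\sum_j-ih_jX_1^*u^{(j)}$ converges in $H_{(-\nu-2)}$. Its sum $u$ satisfies $Pu-R\Theta g\in C^\infty$. This proves (i).

### Statement (iii)

Clearly (iii) implies (i). Conversely, assume (ii) and $\Phi\le C|f|^\varepsilon$. Then each $r_j$ belongs to the ideal $\mathcal I$ of smooth matrices all of whose derivatives are $O(|\lambda|^k)$ for every $k$, on a fixed neighbourhood of $\gamma$.

By (S), $|(\tau+iA)u|$ is at least $c|f||u|$, and also at least $(|\tau|-C|f|)|u|$. Hence $(\tau+iA)^{-1}=O(1/|\lambda|)$. So $\mathcal I$ is stable under differentiation and under multiplication by $(\tau+iA)^{-1}$, with products extended by zero where $\lambda=0$. The recursive equations for the symbol of $E$ in $(D_t+i\mathcal A)E\equiv R$ can therefore be solved in $\mathcal I$. ∎

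## 7. Proof of Theorem 3

Suppose that $\operatorname{Ran}p+\operatorname{Ran}q=\mathbb C^N$ on all of $\gamma$. Then a right parametrix gives $I\equiv PE_1+QE_2$, and the range inclusion implies solvability. So it suffices to prove the first assertion.

Suppose that $P$ is solvable at $\gamma$. By Lemmas 1 and 3, we may assume that $P$ is in normal form and that (4) holds with $R=I$.

*Step 1: approximate nilpotence.* Write
$$\det(\tau+iA)=\det(\lambda+i(A-f))=\lambda^J+\sum_{j=1}^Jc_j(t,w)\lambda^{J-j}.$$
By hypothesis, $\sum c_j\lambda^{-j}$ extends to a smooth function. Where $f=0$ this forces $c_j=0$. Where $f\ne0$, differentiate $k$ times in $\tau$ and put $\tau=\sigma f$, $0\le\sigma\le1$. The functions $(\sigma+i)^{-j-k}$ are linearly independent, so $c_j=O(|f|^{j+k})$. By the Cayley–Hamilton theorem,
$$(A-f)^J=O(|f|^k)\qquad\text{for every }k.\tag{13}$$

*Step 2: an auxiliary system.* By (M) and Lemmas 6 and 8, applied to the scalar $f$ in place of $A$, there are wells $(t_0,w)$ for $f$ of arbitrarily small depth $\delta$. They lie on one fixed line, in fixed coordinates, and $|f|\le C\sqrt\delta$ on their intervals $I$. This time put
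$$h=\delta^{2J},\qquad m=4J(\nu+1).$$
Then $e^{-4\Lambda/5}=O(h^\infty)$ and $\delta^{m/2}=h^{\nu+1}$.

Let $a_m$ and $f_m$ be the Taylor polynomials of $a$ and $f$ at $w$ of degree less than $m$. Put
$$\mathcal D=h\partial_t+\operatorname{Op}(f_m),\qquad\mathcal K=\operatorname{Op}(f_m-a_m).$$
The operators $[\mathcal D,\mathcal K^j]$ and $\mathcal K^J$ have symbols that are polynomial in $z$. We claim that these symbols have $|\cdot|_\delta=O(h)$ on $I$.

For the commutators this holds because $f_m$ is scalar. For $\mathcal K^J$, note that $|f|\le C\sqrt\delta$ when $|z|\le\sqrt\delta$. By (13) and Taylor's formula, each Taylor coefficient of $(f-A^*)^J$ at $w$ is $O(\delta^\infty)$. So the coefficients of degree less than $m$ in the symbol of $\mathcal K^J$ are $O(h)$. The terms of higher degree contribute $O(\delta^{m/2})$. This proves the claim.

Consider the system
$$\mathcal DY_j=Y_{j+1}\quad(0\le j<J-1),\qquad \mathcal DY_{J-1}=\mathcal K^JY_0-\sum_{j=1}^{J-1}[\mathcal D,\mathcal K^j]Y_{J-1-j}.\tag{14}$$
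In the unknowns $y_j=\delta^{-2j}Y_j$ it reads $(h\partial_t+\operatorname{Op}b)y=0$, where $|b-f_mI|_\delta=O(\delta^2)$.

Lemma 4 applies with $B=f(t,w)I$, since $\int_I|b'|_\delta\,dt\le\delta/20+O(\delta^{3/2})$. We obtain $Y_j\in C_0^\infty(I;\mathcal H_n)$ solving (14) up to $O(h^\infty)$, with
$$Y_{J-1}(t_0)=\delta^{2J-2}\varphi_w\mathbf e,\qquad Y_j(t_0)=0\quad(j<J-1).$$

*Step 3: the contradiction.* Put $v=\sum_{j=0}^{J-1}\mathcal K^jY_{J-1-j}$. Both $v$ and the errors in (14) take values in $\mathcal H_{n+l}$ for a fixed $l$. On such spaces each fixed power of $\mathcal K$ is uniformly bounded.

By (14), the expression $(\mathcal D-\mathcal K)v$ telescopes to $O(h^\infty)$. Since $\mathcal D-\mathcal K=h\partial_t+\operatorname{Op}(a_m)$, estimate (6) gives
$$\|Lv\|+\|(1-\operatorname{Op}\chi)v\|+\|(1-R_h)v\|\le Ch^{\nu+1}\|v\|+O(h^\infty).$$
Now (4) yields $\|v\|\le Ch\|v\|+O(h^\infty)$. Thus $\|v\|=O(h^\infty)$, and the bound on $Lv$ gives $\|\partial_tv\|=O(h^\infty)$. Hence $\|v(t_0)\|=O(h^\infty)$.

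But $\|v(t_0)\|=\delta^{2J-2}\ge h$. This contradiction proves the theorem. ∎

## 8. Two counterexamples

Take $d=1$, $f=t^l\xi$ with $l$ odd, and $\gamma=\{t=x=\tau=0,\ \xi=1\}$. Put $M=\partial_t-t^lD_x$. We take the Fourier transform in $x$; only $\xi\ge1$ matters.

The equation $(\partial_t-t^l\xi)\hat u=\hat g$ can be solved with polynomial bounds in $\xi$ whenever
$$\int\hat g(t,\xi)\,e^{-\xi t^{l+1}/(l+1)}\,dt=0.\tag{15}$$
To see this, integrate from $-\infty$ when $t\le0$, and from $+\infty$ when $t\ge0$.

In both examples $Q$ is the inclusion of the first component. At $\gamma$ we have $p=0$ and $q\ne0$, so no $Q-PE$ is flat on $\gamma$. Nevertheless $\operatorname{Ran}Q\subset\operatorname{Ran}P$ at $\gamma$.

**Example 1.** Let $l=1$ and
$$iP=\begin{pmatrix}M&1\\0&\partial_t\end{pmatrix}.$$
Choose $\hat u_2$ independent of $t$ so that $\hat g-\hat u_2$ satisfies (15). Then solve for $u_1$. This proves the range inclusion.

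Here $A=\operatorname{diag}(f,0)$. So (S) holds with $c=0$, and (1) holds with $\tilde p=I$ and $c_0=1$.

**Example 2.** Let $l=5$ and
$$iP=\begin{pmatrix}M&0&1\\0&M&-tD_x\\0&-t&M\end{pmatrix}.$$
The last two homogeneous equations are solved by
$$(\hat u_2,\hat u_3)=b(\xi)\,(-\sqrt\xi,\,1)\exp\big(\xi t^6/6-\sqrt\xi\,t^2/2\big).$$
Multiply by a nonnegative cutoff in $\xi^{1/8}t$, supported in $[-1,1]$ and equal to $1$ near $0$. The resulting error is $O(\xi^{-\infty})|b(\xi)|$.

The integral in (15) for $\hat u_3$ equals $b(\xi)$ times a quantity comparable to $\xi^{-1/4}$. So we can choose $b$, with polynomial loss, such that $\hat g-\hat u_3$ satisfies (15). This proves the range inclusion.

This system is of principal type, and $\lambda$ is its only eigenvalue. Hence (S) cannot be replaced by a condition on the eigenvalues alone, and the conclusion of Theorem 3 cannot be strengthened to that of Theorem 1.

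## References

[CT] F. Cardoso and F. Treves, *A necessary condition of local solvability for pseudo-differential equations with double characteristics*, Ann. Inst. Fourier 24 (1974), 225–292.

[CZ] M. Cicognani and L. Zanghirati, *On a class of unsolvable operators*, Ann. Scuola Norm. Sup. Pisa (4) 20 (1993), 357–369.

[CJS] F. Colombini, E. Jannelli and S. Spagnolo, *Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time*, Ann. Scuola Norm. Sup. Pisa (4) 10 (1983), 291–312.

[D] N. Dencker, *On the solvability of systems of pseudodifferential operators*, arXiv:0801.4043.

[DW] N. Dencker and J. Wittsten, *On the microlocal properties of the range of systems of principal type*, arXiv:1108.2124.

[G] R. Goldman, *A necessary condition for the local solvability of a pseudodifferential equation having multiple characteristics*, J. Differential Equations 19 (1975), 176–200.

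[H1] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

[H2] L. Hörmander, *The Analysis of Linear Partial Differential Operators I–IV*, Springer, 1983–1985.

[L] N. Lerner, *Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators*, Birkhäuser, 2010.

[W] J. Wittsten, *On some microlocal properties of the range of a pseudo-differential operator of principal type*, arXiv:1003.1676.

[Z] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
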